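\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{condition}{Condition}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\J}{\mathcal J}
\newcommand{\g}{\mathfrak g}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Random Julia sets are Salem sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Fourier dimension of random Julia sets. Let $f$ be any polynomial of degree at least two and let $c_1,c_2,\dots$ be independent and uniformly distributed in any disk. Then the Julia set of the sequence $(f+c_n)$ is almost surely a Salem set: its Fourier and Hausdorff dimensions agree. No hyperbolicity is assumed. The same holds for the radial Julia set when $f$ is transcendental and the system is hyperbolic, without any growth condition. Both results come from a theorem on the bounded expanding orbits of an arbitrary non-M\"obius meromorphic function. In the polynomial case we also obtain the optimal Fourier decay of harmonic measure and, for hyperbolic systems, of all geometric Gibbs states.
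\end{abstract}

\maketitle

Random iteration of holomorphic maps goes back to Fornaess and Sibony \cite{FS}, and the compositions of $z^2+c_n$ studied in \cite{BBR,LZ} are its basic example. The Hausdorff dimension of hyperbolic random Julia sets is given by the thermodynamic formalism of Rugh \cite{Ru} and of Mayer, Skorulski and Urba\'nski \cite{MSU}. Mayer and Urba\'nski \cite{MU} built this formalism for transcendental functions of balanced growth. It led to Bowen's formula for radial Julia sets \cite{MUZ}, and real non-hyperbolic exponential maps were treated in \cite{UZ}. These works measure the size of a random Julia set. Here we ask how random the set is, in the sense of harmonic analysis.

The Fourier transform of a measure on a planar set of dimension $d<2$ cannot decay at a power rate better than $|\xi|^{-d/2}$. A set on which this exponent is approached is called a Salem set. Salem \cite{Sal} gave the first fractal examples, and Kahane \cite{Ka} showed that Brownian images are Salem sets; see also \cite{Bl,Ek}. Much less is known for sets defined by conformal dynamics. After Bourgain and Dyatlov \cite{BD} and Li, Naud and Pan \cite{LNP}, Leclerc \cite{Le} proved that Gibbs states of hyperbolic rational maps have some polynomial Fourier decay if the Julia set is not contained in a circle. Planar self-conformal measures are treated in \cite{ARW,BKS}. These theorems give a positive exponent and do not identify the best one. Explicit exponents for Fuchsian groups are obtained in \cite{LS}. Fraser \cite{Fr} finds obstructions to decay at parabolic points and describes the estimation of the Fourier dimension of Julia sets as generally open. The survey \cite{Sah} points to numerical evidence that nonlinear systems may come close to the Salem exponent.

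We prove that the Salem exponent is the correct one for
\[
f_c^n=(f+c_n)\circ\dots\circ(f+c_1),
\]
where $f$ is fixed and the $c_n$ are independent with a bounded density. The results are Theorems \ref{thm main} and \ref{thm gibbs}. They allow arbitrarily small noise, and also noise so large that hyperbolicity is lost.

Like Kahane, we estimate high moments of the Fourier transform by looking for an isolated point in each tuple of points. The difficulty is that there is little randomness. All pieces of the Julia set of a given generation are moved by the same number $c_n$, and only $O(\log|\xi|)$ of these numbers matter at frequency $\xi$. Salem's construction also has one parameter per scale, but it uses digit sets designed for the purpose. In our case the independence has to come from the nonlinearity of $f$. Section \ref{sec indep} shows that boundedly many consecutive parameters suffice to move one orbit while keeping several others still. The only obstruction comes from the periods of $f'$. The tools are Lie brackets, as in control theory \cite{JS}, and a dimension count of the kind used in delay embedding theorems \cite{SYC}.

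In Section \ref{sec fourier} we resample only the exponentially small digits of the $c_n$. Expanding orbits survive this change even when they come close to critical points. A tuple of orbits then either produces a rapidly oscillating integral, or each of its members has a partner in nearly every block of time. In the second case half of the information in the tuple is redundant, and this gives the exponent $d/2$. Sections \ref{sec poly} and \ref{sec radial} pass from expanding orbits to Julia sets.

\section{Meromorphic random systems}

Our systems are given by a function $f$ and a law $P$ subject to two conditions.

\begin{condition}\label{C1}
The function $f:\C\to\hat\C$ is meromorphic, and is neither constant nor a M\"obius transformation.
\end{condition}

\begin{condition}\label{C2}
The probability measure $P$ on $\C$ has a bounded density and compact support $S$.
\end{condition}

These are assumed throughout. Put $A=\max_{w\in S}|w|$. The sequence $c=(c_n)_{n\ge1}$ has law $\PP=P^{\mathbb N}$, and $\theta$ is the shift. When the sequence is clear from the context, we write
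\[
z_n=f_c^n(z),\qquad D_n(z)=|(f_c^n)'(z)|,\qquad D_0=1 .
\]
The Julia set $\J_c$ consists of the points of $\C$ that have no neighborhood on which the $f_c^n$ are all defined and form a normal family. The radial Julia set $\J_{r,c}$ consists of the $z\in\J_c$ whose whole orbit is defined and satisfies $\liminf|z_n|<\infty$.

\begin{dfn}\label{dfn Lambda}
The \emph{expanding set} $\Lambda_c$ is the set of points $z$ with bounded orbit in $\C$ such that
\[
\liminf_{n\to\infty}\tfrac1n\log D_n(z)>0\quad\text{and}\quad \max_{k\le n}\frac{D_k(z)}{D_n(z)}=e^{o(n)} .
\]
\end{dfn}

Every point with a bounded orbit whose Lyapunov exponent exists and is positive lies in $\Lambda_c$. Marty's criterion gives $\Lambda_c\subset\J_{r,c}$. The next notion is that of \cite{MU}. We write $\D(w,r)$ for an open disk and $\D_r=\D(0,r)$.

\begin{dfn}\label{dfn hyp}
The system is \emph{hyperbolic} if there are $\delta_0,\kappa>0$ and $\tau>1$ such that, for almost every $c$, all $n\ge1$ and all $w\in\J_{\theta^nc}$, the following hold.
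\begin{enumerate}
\item $f_c^n$ maps each component of the preimage of $\D(w,2\delta_0)$ conformally onto this disk.
\item $D_n(z)\ge\kappa\tau^n$ whenever $f_c^n(z)=w$.
\end{enumerate}
\end{dfn}

We write $\preceq$ for an inequality up to a constant factor. For a finite measure $\nu$ on $\C$ let
\[
\hat\nu(\xi)=\int e^{-i\re(\bar\xi z)}d\nu(z),\qquad I_s(\nu)=\iint\frac{d\nu(z)\,d\nu(w)}{|z-w|^s}.
\]
The Fourier dimension $\dim_F\nu$ is the supremum of the $s\in[0,2)$ with $|\hat\nu(\xi)|\preceq|\xi|^{-s/2}$. The correlation dimension $\dim_2\nu$ is the supremum of the $s\in[0,2)$ with $I_s(\nu)<\infty$. For a Borel set $E$, $\dim_FE$ is the supremum of $\dim_F\nu$ over the probability measures with $\nu(E)=1$; the empty set has dimension $0$. For such measures one has (see \cite{Ma})
\begin{equation}\label{eq dims}
\dim_F\nu\le\dim_2\nu\le\dim_HE .
\end{equation}
The set $E$ is a \emph{Salem set} if $\dim_FE=\dim_HE$.

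\begin{thm}\label{thm main}
Under Conditions \ref{C1} and \ref{C2}, the following hold for almost every $c$.
\begin{enumerate}
\item The expanding set $\Lambda_c$ is a Salem set.
\item If $f$ is a polynomial and $S$ has non-empty interior, then $\J_c$ is a Salem set.
\item If $f$ is transcendental and the system is hyperbolic, then $\J_{r,c}$ is a Salem set.
\end{enumerate}
\end{thm}

For polynomials, the natural measures decay as fast as \eqref{eq dims} permits.

\begin{thm}\label{thm gibbs}
Let $f$ be a polynomial and let $S$ have non-empty interior.
\begin{enumerate}
\item Almost surely, the harmonic measure of $\J_c$ seen from infinity has equal Fourier and correlation dimensions.
\item If the system is hyperbolic, the same is true, for each $t\in\mathbb R$, of the conformal Gibbs state $\nu_{c,t}$ of the potential $-t\log|f'|$. If $h$ is the almost sure value of $\dim_H\J_c$, then almost surely
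\[
|\hat\nu_{c,h}(\xi)|\preceq|\xi|^{-h/2+\ep}\quad\text{for every }\ep>0 .
\]
\end{enumerate}
\end{thm}

\begin{rem}\rm
Translations conjugate the sequence $(\lambda_ne^z)$ to a sequence $(e^z+c_n)$, so the random exponential family is included. A hyperbolic example is $f=\exp$ with $S\subset\overline\D(-2,1/4)$.

If a Salem set has dimension greater than one, then by Plancherel's theorem \emph{each} of its orthogonal projections has positive length. This applies to all the sets in Theorem \ref{thm main}.

Real noise would not suffice: for $f(z)=z^2$ and $c_n\in[-6,-5]$ the Julia set lies in $\mathbb R$ and has Fourier dimension zero in the plane. We make no claim about deterministic maps. For non-hyperbolic transcendental systems we do not know whether $\Lambda_c$ has the dimension of $\J_{r,c}$.
\end{rem}

The sets $\{(c,z):z\in\J_c\}$ and $\{(c,z):z\in\Lambda_c\}$ are Borel. The events used below are built from projections of Borel sets by countable operations, so they are universally measurable. For example, by Frostman's lemma, $\{\dim_H\Lambda_c>s\}$ and $\{\dim_F\Lambda_c>s\}$ are projections of Borel sets of pairs $(c,\nu)$.

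\subsection{Shadowing}\label{sec shadow}
Fix $R,C_0\ge1$, $\chi>0$ and $0<\ep<\chi/5$. For $a\in S^{\mathbb N}$ let $K=K(a)$ be the compact set of points whose orbit under $(f_a^n)$ satisfies
\begin{equation}\label{eq K}
|z_n|\le R,\qquad D_n\ge C_0^{-1}e^{\chi n},\qquad D_k\le C_0e^{\ep n}D_n\qquad(0\le k\le n).
\end{equation}
These orbits lie in the compact set $X=\{z:|z|\le R,\ |f(z)|\le R+A\}$. Choose $\sigma_0\in(0,1)$ and $B\ge2$ such that $f$ is holomorphic, with $|f'|,|f''|\le B$, on the $\sigma_0$-neighborhood of $X$.

\begin{lem}\label{lem shadow}
There is $\rho\in(0,1/3)$, independent of $a$, with the following property. Put $r_n=\rho e^{-4\ep n}$. If $|c_n-a_n|\le3r_n$ for all $n$, then there is a continuous map $h_c:K\to\C$ such that the points $z_n=f_a^n(z)$ and $z_n'=f_c^n(h_cz)$ satisfy:
\begin{enumerate}
\item $|z'_n-z_n|\le\sigma_0e^{-3\ep n}$.
\item The series $G_c(z)=\sum_{k\ge0}\log\big(f'(z_k)/f'(z_k')\big)$ converges uniformly, and the moduli of its terms add up to at most $\log2$.
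\item $h_c(z)$ and $G_c(z)$ are holomorphic in any finite set of the variables $c_n$, and
\[
\frac{\partial h_c(z)}{\partial c_n}=-\frac1{(f_c^n)'(h_cz)} .
\]
\item $h_c$ maps each fiber of $f_a^n|_K$ injectively into a fiber of $f_c^n$.
\end{enumerate}
In particular $h_c(K\cap\Lambda_a)\subset\Lambda_c$.
\end{lem}

\begin{proof}
Put $d_n=(f_a^n)'(z)$ and $E_n(y)=f(z_n+y)-f(z_n)-f'(z_n)y$. On the sequences with $\|y\|:=\sup_ke^{3\ep k}|y_k|\le\vartheta<\sigma_0$ define
\[
(\mathcal Ty)_k=-\sum_{n>k}\frac{d_k}{d_n}\big(E_{n-1}(y_{n-1})+c_n-a_n\big).
\]
Since $|d_k/d_n|\le C_0e^{\ep n}$ and $|E_n'(y)|\le B|y|$, we have $\|\mathcal T0\|\preceq\rho$ and $\|\mathcal Ty-\mathcal T\tilde y\|\preceq\vartheta\|y-\tilde y\|$. Take $\vartheta$ small and then $\rho$ small. Then $\mathcal T$ is a contraction of this ball. Its fixed point satisfies
\[
y_{k+1}=f'(z_k)y_k+E_k(y_k)+c_{k+1}-a_{k+1},
\]
so $z_k'=z_k+y_k$ is an orbit of $(f_c^n)$. Set $h_cz=z_0'$. As a uniform limit of the iterates $\mathcal T^j0$, each $y_k$ is continuous in $(z,c)$ and holomorphic in the $c_n$.

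By \eqref{eq K}, $|f'(z_k)|\ge C_0^{-1}e^{-\ep(k+1)}$. Hence $|f'(z_k')/f'(z_k)-1|\preceq\vartheta e^{-2\ep k}$, which gives (2) for small $\vartheta$. For $k\ge n$ the chain rule gives
\[
\frac{\partial z_k'}{\partial c_n}=(f_c^k)'(h_cz)\Big(\frac{\partial h_c(z)}{\partial c_n}+\frac1{(f_c^n)'(h_cz)}\Big).
\]
The left side is bounded in $k$ by Cauchy's estimate, and the first factor on the right tends to infinity. This proves (3).

The coordinates $y_k$ with $k\ge n$ depend on $z$ only through $z_n$. Hence fibers go into fibers. Suppose that $z_n=\tilde z_n$ and $h_cz=h_c\tilde z$. Then $|z_k-\tilde z_k|\le2\vartheta e^{-3\ep k}$ for all $k$. For small $\vartheta$ this is less than $\min\{\sigma_0,|f'(z_k)|/B\}$, and $f$ is injective on the disk of this radius about $z_k$. Backward induction gives $z=\tilde z$.
\end{proof}

\subsection{Orbits that stay together}
Since $K$ may accumulate on critical points, closeness of two orbits does not force closeness of their initial points. The next lemma makes up for this.

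\begin{lem}\label{lem cover}
For every $\eta>0$ there is $\sigma\in(0,\sigma_0)$ such that, for all $N,\Delta\ge1$ and $w_0,\dots,w_{N-1}\in X$, the set
\[
\{z\in K:\ D_N(z)\ge\Delta,\ |z_k-w_k|\le\sigma\text{ for }0\le k<N\}
\]
is covered by at most $e^{\eta N}$ sets of diameter at most $2Re^{\eta N}/\Delta$.
\end{lem}

\begin{proof}
Call a set $V$ a \emph{cell} if $|f(z)-f(\tilde z)|\ge e^{-\eta}|f'(z)||z-\tilde z|$ for all $z,\tilde z\in V$. Give it the weight $(\sup_V|f'|/B)^{\eta/\log B}$. We claim that, for small $\sigma$ and every $w\in X$, the non-critical points of $\overline\D(w,\sigma)$ are covered by cells of total weight at most $1$.

Near a critical point $\zeta\in X$ we have $|f''/f'|\preceq1/|z-\zeta|$. So, for large $j$, the annulus $2^{-j-1}\le|z-\zeta|\le2^{-j}$ is covered by a bounded number of cells on which $|f'|\preceq2^{-j}$. The weights are summable in $j$. This proves the claim for $w$ near one of the finitely many critical points in $X$. On the rest of $X$, $|f'|$ is bounded below, and $\overline\D(w,\sigma)$ is itself a cell when $\sigma$ is small.

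Assign to each $z$ in the set a sequence of cells $V_k\ni z_k$, $k<N$, from these coverings. The product of their weights is at least $(D_N/B^N)^{\eta/\log B}\ge e^{-\eta N}$. The products add up to at most $1$, so at most $e^{\eta N}$ sequences occur. Two points with the same sequence satisfy $2R\ge|z_N-\tilde z_N|\ge e^{-\eta N}\Delta|z-\tilde z|$.
\end{proof}

\section{Independence of orbits}\label{sec indep}

Let $\Omega$ be the plane without the poles and critical points of $f$, and let $\Gamma$ be the group of periods of $f'$. This group is discrete, and possibly trivial, because $f'$ is not constant.

For $x=(x^1,\dots,x^m)\in\C^m$ and $b\in\C^L$ put $x^i_k=f_b^k(x^i)$. The pair $(x,b)$ is \emph{admissible} if, for $0\le k<L$,
\[
x_k^i\in\Omega\quad(1\le i\le m)\qquad\text{and}\qquad x^1_k-x^i_k\notin\Gamma\quad(2\le i\le m).
\]
This is an open condition. An admissible pair is \emph{separating} if $(1,0,\dots,0)$ lies in the span of the vectors
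\[
v_l=\Big(\frac1{(f_b^l)'(x^i)}\Big)_{1\le i\le m},\qquad 1\le l\le L .
\]
The goal of this section is the following.

\begin{prop}\label{prop indep}
Let $m\ge2$ and $L=(m+1)(2m+1)$. For Lebesgue almost every $b\in\C^L$, every admissible pair $(x,b)$ is separating.
\end{prop}

\subsection{A Lie algebra of vector fields}
Fix $b_0\in\C$ and set
\[
\ph=1/f',\qquad\psi=\ph\cdot\big(\ph\circ(f+b_0)\big).
\]
Both are holomorphic on $U=\{z\in\Omega:f(z)+b_0\in\Omega\}$. This open set is connected, since its complement is countable. Let $\g$ be the complex Lie algebra generated by $1,\ph,\psi$ under $[u,v]=uv'-u'v$. Since $[1,v]=v'$, it is closed under differentiation.

\begin{lem}\label{lem lie}
Let $w\in U$ and let $F\subset U$ be finite, with $w-w'\notin\Gamma$ for all $w'\in F$. Then some $u\in\g$ vanishes on $F$ and not at $w$.
\end{lem}

\begin{proof}
We first show that $\dim\g=\infty$. Otherwise $\ph$ and $\psi$ satisfy linear differential equations with constant coefficients, so they extend to entire functions of exponential type. The zeros of $\ph$ are then the poles of $f$.

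Suppose that $\ph$ is a polynomial. It is not constant, so $f$ has a pole, of order $k$ say. There $\ph$ has a zero of order $k+1\le\deg\ph$, and $\psi$ has order $k+1-k\deg\ph$. This number is non-negative only if $k=1$ and $\deg\ph=2$. Then $f$ is a M\"obius transformation, which is excluded.

Suppose that $\ph$ is transcendental. A pole of $f$ would be an essential singularity of $\psi/\ph=\ph\circ(f+b_0)$. So $f$ is entire and $\ph$ has no zeros, which means that $\ph(z)=e^{\alpha z+\beta}$ with $\alpha\ne0$. Then $f$ is a non-zero multiple of $e^{-\alpha z}$ plus a constant, and $\psi$ has infinite order. This is again a contradiction.

We now use induction on $\#F$. If $F=\emptyset$, take $u=1$. If $F=\{w'\}$, then $\ph^{(k)}(w)\ne\ph^{(k)}(w')$ for some $k\ge0$, because $w-w'$ is not a period. Take $u=\ph^{(k)}-\ph^{(k)}(w')$.

Suppose that $u$ has been found for a set $F$. Since $\dim\g=\infty$, some non-zero $v\in\g$ vanishes to order at least $2$ on $F\cup\{w\}$. Its order at $w$ is finite, as $U$ is connected. The operation $v\mapsto[u,v]$ lowers a positive order at $w$ by exactly one, and does not lower the order at any point of $F$. Iterating it gives $v_F^0,v_F^1\in\g$ which vanish to order at least $2$ on $F$ and have order exactly $0$ and $1$, respectively, at $w$. If the lemma holds for $F$ and for $F'$, then $[v_F^0,v_{F'}^1]$ vanishes on $F\cup F'$ and not at $w$.
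\end{proof}

\begin{lem}\label{lem rank}
Let $\ell=2m+1$ and $x\in\C^m$. Let $\mathcal O\subset\C^\ell$ be a non-empty open set such that $(x,b)$ is admissible for all $b\in\mathcal O$. Then $(x,b)$ is separating for some $b\in\mathcal O$.
\end{lem}

\begin{proof}
Consider $\Psi_j(b)=(x_j^1,\dots,x_j^m)$, which depends only on $b_1,\dots,b_j$. Let $E_j$ be the diagonal matrix with entries $(f_b^j)'(x^i)$. Then $\partial\Psi_j/\partial b_l=E_jv_l$ for $l\le j$. So $\Psi_j$ has rank $q_j=\dim\operatorname{span}(v_1,\dots,v_j)$.

Shrink $\mathcal O$ to a polydisk on which all $q_j$ are constant. Since $1\le q_1\le q_3\le\dots\le q_{2m+1}\le m$, we have $q_j=q_{j+2}$ for some $j\le2m-1$. Fix $b_{j+1},\dots,b_\ell$ and let $b_1,\dots,b_j$ vary in a small polydisk. The image of $\Psi_j$ is then a submanifold $M\subset\C^m$. Its tangent space at $w=\Psi_j(b)$ is $E_j\operatorname{span}(v_1,\dots,v_j)$, and this space contains
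\[
E_jv_j=(1,\dots,1),\qquad E_jv_{j+1}=(\ph(w^i))_i,\qquad E_jv_{j+2}=(\psi(w^i))_i,
\]
where $\psi$ is formed with $b_0=b_{j+1}$.

The map $u\mapsto\sum_iu(w^i)\,\partial/\partial w^i$ preserves brackets, and brackets of vector fields tangent to $M$ are tangent to $M$. Hence $(u(w^i))_i\in T_wM$ for every $u\in\g$. Lemma \ref{lem lie} gives $(1,0,\dots,0)\in T_wM$. Since $E_j$ is diagonal, the pair is separating.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop indep}]
The admissible pairs that are not separating are described by rank conditions. They therefore form a countable union of complex submanifolds. Suppose that their projection to $\C^L$ has positive measure. By Sard's theorem the projection is a submersion at some point of one of these manifolds. So there is a holomorphic map $b\mapsto x(b)$ on an open set such that $(x(b),b)$ is admissible and not separating. Near a point of maximal rank, a level set $\Sigma$ of this map is a submanifold of codimension at most $m$.

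Split $b$ into $m+1$ consecutive groups of $\ell=2m+1$ coordinates, and let $\pi_j$ be the projection to the first $j$ groups. After shrinking $\Sigma$, each $\pi_j|_\Sigma$ has constant rank $d_j$. We have $d_0=0$, $d_j-d_{j-1}\le\ell$ and $d_{m+1}\ge(m+1)\ell-m$. Thus $d_j-d_{j-1}=\ell$ for some $j$. Along a fiber of $\pi_{j-1}|_\Sigma$, the point $x$ and the first $j-1$ groups are constant, while the $j$-th group fills an open subset of $\C^\ell$.

Apply Lemma \ref{lem rank} to this open set and to the tuple $(x^i_{(j-1)\ell})_i$. The vectors occurring there differ from $v_{(j-1)\ell+1},\dots,v_{j\ell}$ by one invertible diagonal matrix. So $(x,b)$ is separating for some $b\in\Sigma$, a contradiction.
\end{proof}

\section{Random Fourier transforms}\label{sec fourier}

Keep the constants of Section \ref{sec shadow} and put $\gamma=5\ep/\chi<1$. For each $n$, tile the plane by half-open squares of side $r_n$, and let $U_n$ be the square containing $a_n$. Let
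\[
\PP_a=\prod_{n\ge1}P(\,\cdot\mid U_n).
\]
If $a$ has law $\PP$ and $c$ is then chosen according to $\PP_a$, then $c$ has law $\PP$ too. Moreover $|c_n-a_n|\le\sqrt2\,r_n$, so Lemma \ref{lem shadow} applies. All our results rest on the following statement.

\begin{thm}\label{thm transport}
For $\PP$-almost every $a$ the following holds. Let $t\in\mathbb R$, $0<s<2$, and let $\mu$ be a probability measure on $K(a)$ with $I_s(\mu)<\infty$. Then, for $\PP_a$-almost every $c$, the measure
\[
\mu_c=(h_c)_*\big(e^{t\re G_c}\mu\big)
\]
satisfies $\dim_F\mu_c\ge s(1-\gamma)$.
\end{thm}

Call $a$ \emph{generic} if, for all integers $1\le L\le T$, the vectors $(a_{lT+1},\dots,a_{lT+L})$, $l\ge0$, are equidistributed with respect to $P^L$. Almost every $a$ is generic.

Fix a smooth probability density $\omega$ supported in $\overline\D_2$ and positive on $\overline\D_{\sqrt2}$. Write $\lambda=|\xi|$ and $N(\lambda)=\lfloor\chi^{-1}\log\lambda\rfloor$. Let $\mathbb E_\lambda$ denote expectation when the $c_n$ with $n\le N(\lambda)$ are independent with densities $r_n^{-2}\omega((c_n-a_n)/r_n)$. The remaining $c_n$ are fixed arbitrarily, subject to $|c_n-a_n|\le3r_n$.

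\begin{prop}\label{prop moment}
Let $a$ be generic and let $t,s,\mu$ be as in Theorem \ref{thm transport}. For every even $m$ and every $\eta>0$,
\[
\big(\mathbb E_\lambda|\hat\mu_c(\xi)|^m\big)^{1/m}\preceq\lambda^{-s(1-\gamma)/2+O(\eta)}
\]
for large $\lambda$, uniformly in the remaining $c_n$. The constant in $O(\eta)$ is absolute.
\end{prop}

The proof occupies the next four subsections. In them, $z_k$ and $D_k$ refer to the sequence $a$.

\subsection{Choice of constants}
Take $L$ from Proposition \ref{prop indep}. Take $\sigma$ from Lemma \ref{lem cover}, applied with $\chi\eta$ in place of $\eta$. We cut time into blocks of length $T\ge L$ and put $n_*=\lfloor(\chi T)^{-1}\log\lambda\rfloor$. Finitely many quantities of the form $(CT)^{n_*}$ will occur, with $C$ independent of $T$ and $\lambda$. Fix $T$ so large that each of them is at most $\lambda^\eta$.

Put $\delta_1=\sigma B^{-T}/2$ and $\delta=\delta_1B^{-L}/6$. Tile the plane by half-open squares of side $\delta_1$, of which $q$ meet $\overline\D_R$. The \emph{window} of block $l$ is the set of times $lT\le k<lT+L$. The \emph{symbol} $Q_l(z)$ of $z\in K$ is the square containing $z_{lT+L}$. The bound $|f'|\le B$ has two consequences.
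\begin{itemize}
\item[(a)] If $Q_l(z)=Q_l(\tilde z)$, then $|z_k-\tilde z_k|\le\sigma$ for $lT+L\le k\le(l+1)T+L$.
\item[(b)] If $k$ is in the window of block $l$ and $z_k$ lies in a given disk of radius $3\delta$, then $Q_l(z)$ is one of four given squares.
\end{itemize}

For $\beta>0$ consider the compact set of triples $(x,b,\alpha)\in\C^m\times\C^L\times\C^m$ with
\begin{equation}\label{eq compact}
\begin{gathered}
|b_j|\le A+1,\qquad \tfrac16\le|\alpha_i|\le2,\qquad|x^i_k|\le R+1\quad(k\le L),\\
|f'(x_k^i)|\ge\beta/2,\qquad \dist(x^1_k-x^{i'}_k,\Gamma)\ge\delta\quad(k<L,\ i'\ne1).
\end{gathered}
\end{equation}
On this set define the continuous function
\[
\Upsilon(x,b,\alpha)=\max_{1\le j\le L}\Big|\sum_{i=1}^m\frac{\alpha_i}{(f_b^j)'(x^i)}\Big| .
\]
Each pair $(x,b)$ here is admissible. If it is separating, then $\Upsilon>0$, because $\alpha_1\ne0$. So the projection $Z\subset\C^L$ of $\{\Upsilon=0\}$ is compact and, by Proposition \ref{prop indep}, of measure zero. For each $\zeta>0$, the function $\Upsilon$ lies between two positive constants where $\dist(b,Z)\ge\zeta$.

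Choose $l_0$ such that, from time $l_0T$ on, the displacement in Lemma \ref{lem shadow}(1) is less than $\min\{\delta,\beta/(2B)\}$ and $3Lr_n<\zeta$. Block $l$ is \emph{good} for $z$ if
\[
l\ge l_0,\qquad |f'(z_k)|\ge\beta\ \text{ in its window},\qquad \dist\big((a_{lT+1},\dots,a_{lT+L}),Z\big)\ge2\zeta .
\]
Otherwise it is \emph{bad}.

Set $\Delta=\lambda^{1-\gamma}$, and let $n(z)$ be the least $n$ with $D_{nT}(z)\ge\Delta$. By \eqref{eq K}, $n(z)\le n_*$ for large $\lambda$. Since $D_{n(z)T}\ge1$ and $|f'|\le B$, at most $n_*T\log B/\log(1/\beta)$ times $k<n(z)T$ have $|f'(z_k)|<\beta$. Since $a$ is generic and $P^L(Z)=0$, the upper density of the blocks violating the last condition tends to $0$ with $\zeta$. We can thus fix $\beta$, then $\zeta$, then $l_0$, so that for large $\lambda$
\begin{equation}\label{eq bad}
q^{\#\{l<n(z):\ l\text{ is bad for }z\}}\le\lambda^\eta\qquad\text{for all }z\in K .
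\end{equation}

\subsection{Decomposition into uniform pieces}
We split $K$ three times, in the spirit of the regularization of trees used in sum-product theory.

\emph{By derivatives.} The \emph{type} of $z$ consists of $n=n(z)$, the integers $\kappa_l=\lfloor\log D_{lT}(z)\rfloor$ for $0\le l\le n$, and the set of its bad blocks $l<n$. Let $T'=\lceil T\log B\rceil$. The $n$ integers $T'-(\kappa_{l+1}-\kappa_l)$ are non-negative, and their sum is at most $nT'$. So the number of types is at most $n_*(2e(T'+1))^{n_*}\le\lambda^{O(\eta)}$.

\emph{By mass.} Fix a type. An \emph{atom} is the set of points of this type with prescribed symbols $Q_0,\dots,Q_{n-1}$. We discard atoms of measure zero. By (a), an atom is covered by boundedly many sets of the form in Lemma \ref{lem cover}, with $N=nT$; the first $L$ times are handled by a finite $\sigma$-net of $X$. It is therefore a disjoint union of $O(\lambda^\eta)$ sets of diameter at most $2R\lambda^\eta/\Delta$. By the Cauchy--Schwarz inequality and $I_s(\mu)<\infty$,
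\[
\sum_{Y\text{ atom}}\mu(Y)^2\preceq\lambda^\eta\,(\mu\times\mu)\big\{|z-\tilde z|\le2R\lambda^\eta/\Delta\big\}\preceq\lambda^{O(\eta)}\Delta^{-s}.
\]
Group the atoms into $O(\log\lambda)$ classes. One class contains those of mass at most $p=\Delta^{-s}$. The others contain those of mass in $(p/e,p]$, where $p=e^j\Delta^{-s}$ and $j\ge1$. If $M$ is the total mass of a class, then in either case
\begin{equation}\label{eq Mp}
Mp\preceq\lambda^{O(\eta)}\Delta^{-s}.
\end{equation}

\emph{By information.} Fix a class with $M>0$. Let $p_l(z)$ be the mass of the points of this class that share the symbols $Q_0,\dots,Q_l$ with $z$, and let $p_{-1}=M$. The $n$ non-negative numbers $\log(p_{l-1}/p_l)$ add up to at least $\log(M/p)$. Put $H=\max\{0,\lfloor\log(M/p)\rfloor-n\}$. For each $z$ in the class we can then choose integers $e_0,\dots,e_{n-1}\ge0$ with
\begin{equation}\label{eq info}
p_l(z)\le e^{-e_l}p_{l-1}(z),\qquad\sum_{l<n}e_l=H .
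\end{equation}
Since $H\le2\log\lambda$, there are at most $(e(1+H/n_*))^{n_*}\le\lambda^\eta$ such sequences. A \emph{piece} is the set of points of a class with the same chosen sequence.

Up to a null set, $K$ is now the disjoint union of $\lambda^{O(\eta)}$ pieces. For each of them, \eqref{eq Mp} gives
\begin{equation}\label{eq half}
Me^{-H/2}\le e^{(n+1)/2}(Mp)^{1/2}\preceq\lambda^{O(\eta)}\Delta^{-s/2}.
\end{equation}
Moreover, if $E$ is a piece, $\mathcal B\subset\{0,\dots,n-1\}$, and $\mathcal Q_l$ are sets of symbols, then
\begin{equation}\label{eq product}
\mu\{z\in E:\ Q_l(z)\in\mathcal Q_l\text{ for all }l\in\mathcal B\}\le M\prod_{l\in\mathcal B}\#\mathcal Q_l\;e^{-e_l}.
\end{equation}
Indeed, partition the class according to $Q_0,\dots,Q_l$, and let $M_l$ be the total mass of the parts that meet the set on the left. Put $M_{-1}=M$. Then $M_l\le M_{l-1}$ for all $l$. For $l\in\mathcal B$, \eqref{eq info} gives $M_l\le\#\mathcal Q_l\,e^{-e_l}M_{l-1}$.

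\subsection{Resonant tuples}
Fix a piece $E$. All its points have the same good blocks. Given $(z^1,\dots,z^m)\in E^m$, call $j\ne i$ a \emph{partner} of $i$ in block $l$ if
\[
\dist(z^i_k-z^j_k,\Gamma)<3\delta\quad\text{for some $k$ in the window of block $l$}.
\]
The tuple is \emph{resonant} if every index has a partner in every good block $l<n$.

\begin{lem}\label{lem resonant}
The resonant tuples have $\mu^m$-measure $\preceq\big(\lambda^{O(\eta)}\Delta^{-s/2}\big)^m$.
\end{lem}

\begin{proof}
Label the pair $(i,l)$ with the sign $-$ if $l$ is bad or if $i$ has a partner $j<i$ in block $l$. Label it $+$ otherwise. For a resonant tuple, the label $+$ implies that there is a partner $j>i$. Fix one of the at most $2^{mn}$ labelings. The sum of $e_l$ over all pairs $(i,l)$ is $mH$, so one of the two signs carries at least $mH/2$.

Suppose that it is the sign $-$. Fix $z^1,\dots,z^{i-1}$ and let $(i,l)$ have this sign. If $l$ is good, then by (b) the symbol $Q_l(z^i)$ belongs to a given set of at most
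\[
C=4Lm\,\#(\Gamma\cap\overline\D_{2R+1})
\]
squares. If $l$ is bad, it belongs to the set of all $q$ squares. Integrate over $z^m,z^{m-1},\dots,z^1$ in this order, using \eqref{eq product} each time. By \eqref{eq bad}, the tuples with this labeling have measure at most $M^mC^{mn}\lambda^{m\eta}e^{-mH/2}$. For the sign $+$, integrate in the opposite order. Since $C$ does not depend on $T$, we have $(2C)^n\le\lambda^\eta$. Now apply \eqref{eq half}.
\end{proof}

\subsection{Non-resonant tuples}
For a tuple in $E^m$ put
\[
\Phi(c)=\sum_{i=1}^m(-1)^ih_c(z^i),\qquad \mathcal I=\mathbb E_\lambda\Big[e^{-i\re(\bar\xi\Phi(c))}\prod_{j=1}^me^{t\re G_c(z^j)}\Big].
\]
By Lemma \ref{lem shadow}(2), $|\mathcal I|\le2^{m|t|}$.

\begin{lem}\label{lem nonres}
For non-resonant tuples, $|\mathcal I|\preceq\lambda^{-m}$ uniformly.
\end{lem}

\begin{proof}
Some index has no partner in some good block $l<n$. The signs in $\Phi$ will play no role, so we may take this index to be $1$. Put
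\[
x^i=f_c^{lT}(h_cz^i),\qquad b=(c_{lT+1},\dots,c_{lT+L}),\qquad\alpha_i=\frac{(-1)^ie^{\kappa_l}}{(f_c^{lT})'(h_cz^i)} .
\]
For \emph{every} $c$ allowed in Lemma \ref{lem shadow}, the triple $(x,b,\alpha)$ satisfies \eqref{eq compact} and $\dist(b,Z)\ge\zeta$. The bounds on $\alpha_i$ hold by Lemma \ref{lem shadow}(2), because all the $z^i$ have the same $\kappa_l$. The other conditions hold because $l$ is good and $1$ has no partner. By Lemma \ref{lem shadow}(3),
\[
e^{\kappa_l}\max_{1\le j\le L}\Big|\frac{\partial\Phi}{\partial c_{lT+j}}\Big|=\Upsilon(x,b,\alpha),
\]
and this lies between two positive constants.

As $lT+L\le n_*T\le N(\lambda)$, the variables in $b$ are among those integrated by $\mathbb E_\lambda$. Fix all the others and set $u_j=(c_{lT+j}-a_{lT+j})/r_{lT+j}$. The function
\[
\Theta(u)=e^{\kappa_l}r_{lT}^{-1}\big(\Phi(u)-\Phi(0)\big)
\]
is holomorphic on $\D_3^L$, and the norm of its gradient lies between two positive constants. By Cauchy's estimates, the derivatives of $\Theta$ and of the $G_c(z^j)$ of each order are uniformly bounded on $\overline\D_2^L$. Up to an additive constant, the phase equals $\lambda'\re\big((\bar\xi/\lambda)\Theta\big)$, where
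\[
\lambda'=\lambda\, r_{lT}\,e^{-\kappa_l}\ge\lambda\cdot\rho\lambda^{-4\ep/\chi}\cdot\Delta^{-1}=\rho\lambda^{\ep/\chi}.
\]
Here we used that $e^{\kappa_l}<\Delta$ for $l<n$. The real gradient of $\re((\bar\xi/\lambda)\Theta)$ has the same norm as the complex gradient of $\Theta$. Repeated integration by parts against $\prod_j\omega(u_j)$ (non-stationary phase, \cite[Theorem 7.7.1]{Ho}) bounds the integral by $C_k(\lambda')^{-k}$ for every $k$. Take $k\ge m\chi/\ep$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop moment}]
The $m$-th moment of the contribution of a piece $E$ to $\hat\mu_c(\xi)$ equals $\int_{E^m}\mathcal I\,d\mu^m$. By Lemmas \ref{lem resonant} and \ref{lem nonres}, its $m$-th root is $\preceq\lambda^{O(\eta)}\Delta^{-s/2}+\lambda^{-1}$. Sum over the $\lambda^{O(\eta)}$ pieces by Minkowski's inequality.
\end{proof}

\subsection{Almost sure decay}

\begin{proof}[Proof of Theorem \ref{thm transport}]
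By Condition \ref{C2}, the density of $P(\cdot\mid U_n)$ is at most $W_n$ times $r_n^{-2}\omega((c_n-a_n)/r_n)$, where $W_n=Cr_n^2/P(U_n)$ and $C$ depends only on $P$ and $\omega$. The $W_n$ are independent functions of $a$. The mean of $W_n$ is $C$ times the total area of the squares charged by $P$, so these means are bounded by a constant $W$. By Markov's inequality and the Borel--Cantelli lemma, for almost every $a$ we have $W_1\cdots W_N\le(2W)^N$ for all large $N$.

Fix a generic $a$ with this property. On the first $N(\lambda)$ coordinates, $\PP_a$ is at most $\lambda^{C_1}$ times the smooth law, where $C_1=\chi^{-1}\log(2W)$. This exponent does not depend on $m$. Proposition \ref{prop moment} and Markov's inequality therefore give
\[
\PP_a\big(|\hat\mu_c(\xi)|>\lambda^{-s(1-\gamma)/2+C_2\eta}\big)\preceq\lambda^{C_1-m\eta},
\]
with an absolute constant $C_2$. Choose $m$ with $m\eta>C_1+5$. Each annulus $j\le|\xi|\le j+1$ has a $1/j$-net with $O(j^3)$ points. By the Borel--Cantelli lemma, $\PP_a$-almost surely the event above occurs at only finitely many points of these nets. The function $\hat\mu_c$ is Lipschitz, so $|\hat\mu_c(\xi)|\preceq|\xi|^{-s(1-\gamma)/2+C_2\eta}$ for all large $\xi$. Let $\eta\to0$ along a sequence.
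\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main} (1)]
The map $f+c_1$ is locally conformal on $\Lambda_c$ and sends it into $\Lambda_{\theta c}$. So $\dim_H\Lambda_c\le\dim_H\Lambda_{\theta c}$. By ergodicity, $\dim_H\Lambda_c$ is almost surely equal to a constant $d$. We may assume that $d>0$.

Fix $0<s<d$ and $p<1$. Hausdorff dimension is countably stable. Hence there are $R,\chi$ such that, with probability greater than $p$, the points of $\Lambda_a$ with $\sup|z_n|\le R$ and $\liminf\frac1n\log D_n>\chi$ form a set of dimension greater than $s$. For any $\ep\in(0,\chi/5)$, each of these points satisfies \eqref{eq K} with some $C_0$. So we can choose $C_0$ such that
\[
\PP\big(\dim_H(K(a)\cap\Lambda_a)>s\big)>p .
\]
For $a$ in this event, Frostman's lemma gives a probability measure $\mu$ on a compact subset of $K(a)\cap\Lambda_a$ with $I_s(\mu)<\infty$. The measure $(h_c)_*\mu$ is carried by $\Lambda_c$. Apply Theorem \ref{thm transport} with $t=0$ and integrate over $a$. Since $c$ has law $\PP$, we obtain
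\[
\PP\big(\dim_F\Lambda_c\ge s(1-5\ep/\chi)\big)\ge p .
\]
Let $\ep\to0$, then $p\to1$, then $s\to d$. The opposite inequality is \eqref{eq dims}.
\end{proof}

\section{Polynomial Julia sets and their Gibbs states}\label{sec poly}

In this section $f$ is a polynomial and $S$ has non-empty interior. Choose $R\ge1$ such that $|f(z)+w|\ge2|z|$ for $|z|\ge R$ and $w\in S$. All Julia sets lie in $\overline\D_R$. Theorem \ref{thm main} (2) follows from part (1) and the next proposition. The absorption of critical orbits in its proof is the mechanism of \cite{FS,Su}; see also \cite{LZ}.

\begin{prop}\label{prop poly}
For almost every $c$ there is $\chi>0$ such that, for every $\ep>0$, all points of $\J_c$ satisfy \eqref{eq K} with one constant $C_0$. In particular $\J_c=\Lambda_c$.
\end{prop}

\begin{proof}
Extend $c$ to a two-sided independent sequence and write $\J_n=\J_{\theta^nc}$. Let $\hat K$ be the set of points whose orbit stays in $\overline\D_R$ for every sequence in $S$, and put
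\[
O=\{|z|>R\}\cup\operatorname{int}\hat K .
\]
This open set is forward invariant under all the maps $f+w$, $w\in S$, and it meets no Julia set. Choose a disk $\D(w_*,2r)\subset S$ with $r<1$. If $|w-w_*|<r$, then the $r$-neighborhood of $f(\hat K)+w$ lies in $\hat K$. Hence $f(O)+w$ is at distance at least $r$ from every Julia set.

Every point is sent into $O$ by some finite composition: in one step if it lies in $\hat K$, and by the definition of $\hat K$ otherwise. The same is true for nearby points and nearby compositions. By compactness of $\overline\D_R$ and the Markov property, $\PP(z_n\notin O)$ decays exponentially, uniformly in $z$.

Let $\mathcal P$ be the set of points $f^k_{\theta^{-k}c}(\zeta)$ with $k\ge1$ and $f'(\zeta)=0$. By the Borel--Cantelli lemma, all but finitely many of them lie in $f(O)+c_0$. Almost surely none of them lies in $\J_0$, since each of their orbits enters $O$. So $\dist(\mathcal P,\J_0)>0$ almost surely on the event $|c_0-w_*|<r$. Fix $r'\in(0,1)$ such that $\dist(\mathcal P,\J_0)>r'$ has positive probability. Call $n$ \emph{regular} if $\theta^nc$ lies in this event.

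Let $n$ be regular, $k\le n$ and $w\in\J_n$. All inverse branches from time $n$ to time $k$ exist on $\D(w,r')$ and take values in $\D_{R+1}$. Cauchy's estimate gives
\begin{equation}\label{eq regular}
D_n(z)\ge\frac{r'}{R+1}\,D_k(z)\qquad(z\in\J_0,\ 0\le k\le n).
\end{equation}
Moreover $\inf_{\J_0}D_n\to\infty$ along regular times. Otherwise Koebe's theorem gives disks of a fixed radius, centered on $\J_0$, whose images stay in $\D_{R+1}$ for arbitrarily long. In the limit, the iterates are bounded near a point of $\J_0$, which contradicts Montel's theorem.

Hence, for some $M$, the following event has positive probability: $0$ is regular, and $\inf_{\J_0}D_n\ge2$ for all regular $n\ge M$. By the ergodic theorem there are times $0\le n_1<n_2<\dots$ at which this event occurs, with $M\le n_{j+1}-n_j=o(n_j)$ and $n_j=O(j)$. Thus $D_{n_j}\succeq2^j$ on $\J_0$. Given $n$, let $n_j$ be the first of these times with $n_j\ge n$. Since $f'$ is bounded on $\overline\D_R$, we have $D_n\ge e^{-o(n)}D_{n_j}$ uniformly on $\J_0$. Together with \eqref{eq regular}, this proves the proposition.
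\end{proof}

We recall how the measures in Theorem \ref{thm gibbs} are obtained. For almost every $c$ and every choice of points $w_n\in\J_{\theta^nc}$,
\begin{equation}\label{eq gibbs}
\nu_{c,t}=\lim_{n\to\infty}\frac{\sum_{f_c^n(z)=w_n}D_n(z)^{-t}\delta_z}{\sum_{f_c^n(z)=w_n}D_n(z)^{-t}}
\end{equation}
in the weak topology. For hyperbolic systems and any $t$, this is part of the construction of the conformal Gibbs state in \cite[Chapter 3]{MSU}.

For $t=0$ no hyperbolicity is needed, and the limit is harmonic measure by Brolin's argument \cite{Br}. Indeed, the continuous function $\lim(\deg f)^{-n}\log^+|f_c^n|$ majorizes the suitably normalized logarithmic potential of any limit measure, and equals it on the basin of infinity. By upper semicontinuity this potential vanishes on $\J_c$, which characterizes harmonic measure.

\begin{proof}[Proof of Theorem \ref{thm gibbs}]
Suppose that $\J_a\subset K(a)$, that $c$ is as in Lemma \ref{lem shadow}, and that \eqref{eq gibbs} holds for both $a$ and $c$. A fiber of $f_a^n$ over a point of $\J_{\theta^na}$ contains no critical point, so it has $(\deg f)^n$ elements. By Lemma \ref{lem shadow}(4), $h_c$ maps it bijectively onto a fiber of $f_c^n$. This fiber lies in $\J_c$, by Lemma \ref{lem shadow}(1) and (2). The ratio of the weights at $h_cz$ and at $z$ converges uniformly to the continuous function $e^{t\re G_c(z)}$. Hence $\nu_{c,t}$ is a constant multiple of
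\[
(h_c)_*\big(e^{t\re G_c}\nu_{a,t}\big).
\]

By Proposition \ref{prop poly} we can choose $\chi$, then $\ep$ arbitrarily small, then $C_0$, so that $\J_a\subset K(a)$ with probability as close to $1$ as we wish. Theorem \ref{thm transport} with $\mu=\nu_{a,t}$ now gives
\[
\PP(\dim_F\nu_{c,t}\ge s)\ge\PP(\dim_2\nu_{c,t}>s)\qquad\text{for all }s\in(0,2).
\]
Since $\dim_F\le\dim_2$ always, the two dimensions agree almost surely.

In the hyperbolic case, Bowen's formula \cite[Chapter 5]{MSU} says that the expected pressure vanishes at $t=h$. The Gibbs property and the ergodic theorem then give $\nu_{c,h}(\D(z,r))\le r^{h-o(1)}$ as $r\to0$, uniformly in $z\in\J_c$. So $\dim_2\nu_{c,h}=h$.
\end{proof}

\section{Radial Julia sets of transcendental functions}\label{sec radial}

In this section $f$ is transcendental and the system is hyperbolic. Recall that $\Lambda_c\subset\J_{r,c}$, and that $d$ is the almost sure dimension of $\Lambda_c$. Theorem \ref{thm main} (3) follows from part (1) and the next proposition. It is a random analogue of the approximation of radial Julia sets by repellers in \cite{Re,BKZ}.

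\begin{prop}\label{prop radial}
Almost surely $\dim_H\J_{r,c}\le d$.
\end{prop}

Write $\J_n=\J_{\theta^nc}$. By Koebe's theorem there is $C_1$ such that every inverse branch $g$ of length $n$ from Definition \ref{dfn hyp} satisfies
\begin{equation}\label{eq shrink}
\diam g(\D(w,\delta_0))\le C_1\tau^{-n}.
\end{equation}
The same definition shows that every point of $\J_c$ with bounded orbit belongs to $\Lambda_c$.

\begin{proof}
Suppose that $\dim_H\J_{r,c}>t_1>t>0$ with positive probability. We show that $d\ge t$. Put $r=\delta_0/4$. By countable stability and stationarity there is $v\in\C$ such that, with positive probability, the set
\[
Y=\{z\in\J_c\cap\D(v,r/2):\ z_n\in\D(v,r/2)\text{ for infinitely many }n\}
\]
has dimension greater than $t_1$. Let $V=\D(v,r)$. If $w\in\J_n\cap V$, then $\D(v,2r)\subset\D(w,\delta_0)$, so all inverse branches from time $n$ are defined on $\D(v,2r)$.

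\emph{Step 1: blocks.} Let $\mathcal G_n$ be the set of inverse branches of $f_c^n$ that are defined on $\D(v,2r)$ and map $V$ into itself. The sum
\[
Z_n=\sum_{g\in\mathcal G_n}|g'(v)|^t
\]
depends only on $c_1,\dots,c_n$. For each $N$, the set $Y$ is covered by sets $g(V)$ with $g\in\mathcal G_n$, $n\ge N$ and $|g'(v)|\preceq\tau^{-n}$. Fix $0<p<(t_1-t)\log\tau$. If $Z_n\le e^{pn}$ for all large $n$, these coverings show that $\dim_HY\le t_1$. So, with positive probability, $Z_n>e^{pn}$ for infinitely many $n$.

\emph{Step 2: bridges.} Take $R$ as in Lemma \ref{lem preimage} and so large that $V\subset\D_R$. By Lemma \ref{lem mixing} there are $H$ with $C_1\tau^{-H}<r/4$, and $R_1\ge R$, such that the following event $\mathcal M$ has positive probability:
\begin{quote}
$\J_0$ meets $V$, and every $w\in\J_H\cap\overline\D_R$ has an $f_c^H$-preimage in $\D(v,3r/4)$ whose orbit stays in $\overline\D_{R_1}$ up to time $H$.
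\end{quote}
Here $R_1$ exists by compactness of $\J_H\cap\overline\D_R$ and the open mapping theorem.

Suppose that $\theta^nc\in\mathcal M$, that $k\ge n+H$, and that $\J_k$ meets $V$. Pull a point of $\J_k\cap V$ back to time $n+H$ inside $\overline\D_R$, using Lemma \ref{lem preimage}. Then pull it back to time $n$, using $\mathcal M$. By \eqref{eq shrink}, the corresponding inverse branch maps $V$ into $V$, and its intermediate images of $V$ lie in a fixed disk. Its derivative on $V$ therefore has modulus at least $B_1^{-(k-n)}$, for a constant $B_1\ge1$. We call this branch a \emph{bridge}.

\emph{Step 3: tiling the time axis.} Let $\mathcal E$ be the event that, for infinitely many $n$, both $Z_n>e^{pn}$ and $\theta^nc\in\mathcal M$. At the first time $n\ge N$ with $Z_n>e^{pn}$, the sequence $\theta^nc$ is independent of the past. Letting $N\to\infty$ gives
\[
\PP(\mathcal E)\ge\PP(Z_n>e^{pn}\text{ infinitely often})\,\PP(\mathcal M)>0 .
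\]
Fix $\eta>0$. By ergodicity there is $H'\ge H$ such that
\begin{equation}\label{eq wait}
\PP(\theta^jc\notin\mathcal E\text{ for all }H\le j\le H')<\eta .
\end{equation}
Let $\mathcal E'$ be the set of $c\in\mathcal E$ for which there is an integer $n\in[H'/\eta,N]$ such that $\theta^nc\in\mathcal M$ and some finite subfamily of $\mathcal G_n$ has the following two properties. Its sum $\sum|g'(v)|^t$ exceeds $e^{pn}$, and all its intermediate images of $V$ lie in $\D_N$. These events increase to $\mathcal E$ as $N\to\infty$. Fix $N$ so large that \eqref{eq wait} holds for $\mathcal E'$.

For a typical $c$, let $k_1$ be the first time with $\theta^{k_1}c\in\mathcal E'$. Given $k_i$, let $n_i-k_i$ be a length $n$ provided by $\mathcal E'$, and let $k_{i+1}$ be the first time $k\ge n_i+H$ with $\theta^kc\in\mathcal E'$. The ergodic theorem gives $k_{i+1}-k_i=o(k_i)$. For each time $j$ in a gap $[n_i,k_{i+1})$, except the last $H'$, the sequence $\theta^jc$ lies in the event \eqref{eq wait} for $\mathcal E'$. The blocks $[k_i,n_i)$ have length at least $H'/\eta$. So the gaps have upper density at most $2\eta$, and $\limsup i/k_i\le\eta$.

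\emph{Step 4: a Cantor set.} The set $\J_{n_i}$ meets $V$, and hence so does $\J_{k_i}$. Fix one bridge over each gap. In each block choose a branch $g$ from the finite family, independently and with probability proportional to $|g'(v)|^t$. Let $F_i$ be the resulting inverse branch from time $k_{i+1}$ to time $k_1$. It extends to $\D(v,2r)$. The sets $F_i(\overline V)$ are nested, meet $\J_{k_1}$, and shrink to a point $z$. This point lies in $\J_{k_1}$ and has a bounded orbit, so $z\in\Lambda_{\theta^{k_1}c}$. Let $\mu$ be its law.

Let $\ell_i$ be the total length of the first $i$ gaps. By Koebe's theorem, the probability of a given $F_i$ is at most
\[
|F_i'(v)|^t\;C^{\,i}\,B_1^{t\ell_i}\,e^{-p(k_{i+1}-k_1-\ell_i)} .
\]
The constants $C$, $B_1$ and $p$ do not depend on $\eta$. So, if $\eta$ is small, this is at most $|F_i'(v)|^t$ for large $i$.

Distinct branches $F_i$ map $\D(v,2r)$ to disjoint sets. By Koebe's theorem, $F_i(\D(v,2r))$ contains $\D(z,\kappa'|F_i'(v)|)$ for a constant $\kappa'>0$. Hence
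\[
\mu\big(\D(z,\kappa'|F_i'(v)|)\big)\le|F_i'(v)|^t
\]
for large $i$. The radii decay exponentially in $k_i$, and consecutive radii have ratio $e^{o(k_i)}$. So the lower local dimension of $\mu$ is at least $t$ at every such $z$. The mass distribution principle gives $d\ge t$.
\end{proof}

\section{Appendix: Preimages and mixing}

We prove the two facts used in Section \ref{sec radial}, under the assumptions of that section. Statements of this kind appear in \cite{MU} for systems with growth conditions. From Nevanlinna theory we need only Jensen's formula and the fact that $T(r,f)/\log r\to\infty$ for transcendental $f$.

\begin{lem}\label{lem preimage}
For every large $R$, almost every $c$ and all $n\ge1$, each $w\in\J_n\cap\overline\D_R$ has a preimage under $f+c_n$ in $\J_{n-1}\cap\overline\D_R$.
\end{lem}

\begin{proof}
Put $w'=w-c_n$, so that $|w'|\le R+A$. Suppose that $|f-w'|\ge\delta_0$ on $\overline\D_{R/2}$. Then $T(R/2,1/(f-w'))\le\log^+(1/\delta_0)$. The leading Laurent coefficient of $f-w'$ at $0$ is $O(R)$, so Jensen's formula gives $T(R/2,f)=O(\log R)$, uniformly in $w'$. This is impossible for large $R$. Hence $f+c_n$ maps some point of $\overline\D_{R/2}$ into $\D(w,\delta_0)$. By \eqref{eq shrink}, the inverse branch through this point sends $w$ into $\overline\D_{R/2+C_1}\subset\overline\D_R$.
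\end{proof}

\begin{lem}\label{lem mixing}
For almost every $c$ the following holds. If $\J_0$ meets $\D(v,r/2)$ and $R>0$, then for infinitely many $n$ every point of $\J_n\cap\overline\D_R$ has an $f_c^n$-preimage in $\D(v,3r/4)$.
\end{lem}

\begin{proof}
By \eqref{eq shrink} it suffices to show that, for infinitely many $n$, the image of $\D(v,r/2)$ under $f_c^n$ meets every disk $\D(w,\delta_0)$ with $|w|\le R$. Suppose instead that for all large $n$ this image omits such a disk $\D(w_n,\delta_0)$. If some iterate had a pole in $\D(v,r/2)$, all later images would be dense, by the Casorati--Weierstrass theorem. So all iterates are holomorphic there, and the functions $1/(f_c^n-w_n)$ are uniformly bounded for large $n$. As the $w_n$ are bounded, $(f_c^n)$ is normal on $\D(v,r/2)$. This contradicts the assumption that the disk meets $\J_0$.
\end{proof}

\end{document}
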